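\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\let\pa=\partial
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of viscosity driven instability]{A short proof of viscosity driven instability of shear flows without boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhao showed that viscous diffusion can turn a spectrally stable shear flow on $\mathbb T\times\R$ into a spectrally unstable one. We give a short, self-contained proof of their theorem. It rests on an exact identity, which shows that the critical wave number of an odd monotone flow, concave for $y>0$, initially increases whenever the inflection point is degenerate. The same identity gives the corresponding theorem on $\R^2$.
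\end{abstract}

\maketitle

\section{Introduction}
We work with the incompressible Navier--Stokes system
\begin{equation*}
 \pa_tV+V\cdot\nabla V+\nabla P=\nu\Delta V,\qquad \nabla\cdot V=0,
\end{equation*}
on $\mathbb T\times\R$ or $\R^2$, with viscosity $\nu>0$. A shear flow $V=(b(t,y),0)$ solves it with constant pressure exactly when
\begin{equation}\label{heat}
 \pa_tb=\nu\pa_y^2b .
\end{equation}
Freeze the time and linearize the Euler equation at this flow. A perturbation with stream function $\phi(y)e^{ik(x-ct)}$ then obeys the Rayleigh equation
\begin{equation}\label{ray}
 (b-c)(\phi''-k^2\phi)=b''\phi,\qquad \phi(\pm\infty)=0.
\end{equation}
This is the eigenvalue problem for the Rayleigh operator
\begin{equation*}
 \mathcal R_{b,k}=b-b''(\pa_y^2-k^2)^{-1}\quad\text{on }L^2(\R).
\end{equation*}
Its eigenvalues come in conjugate pairs, so any nonreal eigenvalue produces a growing mode. We call $c$ unstable if $\operatorname{Im}c>0$.

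The classical necessary conditions for instability are those of Rayleigh \cite{Ray} and Fj\o rtoft \cite{Fj}. Howard \cite{How} bounded the number of unstable modes. Lin \cite{Lin} proved, for a large class of flows, that all positive wave numbers below that of the top neutral mode are unstable, and Kumar--O\.za\'nski \cite{KO} simplified the bifurcation part of his argument. Sharp criteria for monotone flows in a channel can be found in \cite{RoS,BM,HMH}.

In a viscous fluid the profile moves according to \eqref{heat}, and the spectrum moves with it. Accordingly, the nonlinear stability theorem of \cite{LZ0} assumes that there is no point spectrum at any time. Li and Zhao \cite{LZ} discovered that this property can hold initially and fail later. Thus viscosity can destabilize a flow without the walls that are responsible for Tollmien--Schlichting waves \cite{GGN}. The neutral state met on the way is studied further in \cite{LRWZ}.

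The example in \cite{LZ} is a four-parameter superposition of Couette flow and two Gaussian layers of very different widths. Its analysis uses pointwise bounds for the neutral mode, Lin's theorem, the estimates for Rayleigh solutions from \cite{LMZ}, and bounds for the derivatives of a Wronskian. In this paper we give a proof that needs none of these. The only outside inputs are textbook facts of spectral theory, which are stated where they are used.

\subsection{Main results}
The first theorem concerns $x\in\mathbb T$ and integer wave numbers. It is \cite[Theorem 1.1]{LZ}, with the monotonicity of the flow included in the statement.

\begin{theorem}\label{thm}
Let $\varepsilon>0$. There is $\gamma_*>0$ with the following property. For all $\gamma\in(0,\gamma_*)$ and $\nu>0$ there are a smooth solution $b$ of \eqref{heat} with $1\le\pa_yb\le1+\varepsilon$ and times $\tilde T=\tilde C\nu^{-1}$, $T=C(\gamma)\nu^{-1}$, where $0<\tilde C<C(\gamma)$ do not depend on $\nu$, such that:
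\begin{itemize}
\item if $0\le t<\tilde T$ and $k\in\mathbb Z\setminus\{0\}$, then $\mathcal R_{b(t),k}$ has no eigenvalue;
\item $c=0$ is an embedded eigenvalue of $\mathcal R_{b(\tilde T),\pm1}$;
\item if $\tilde T<t\le T$, then $\mathcal R_{b(t),\pm1}$ has exactly one spectral point in $\{\operatorname{Im}c>0\}$. It is an eigenvalue $c=ic_i(t)$ with $c_i(t)>0$, and $c_i(T)=\gamma$.
\end{itemize}
\end{theorem}

\begin{remark}[Dependence on $\gamma$]
Neither our flow nor $\tilde T$ depends on $\gamma$. Multiplying $b$ by a positive constant preserves \eqref{heat} and multiplies the spectrum by that constant. Hence every $\gamma>0$ is allowed if the normalization of $\pa_yb$ is dropped.
\end{remark}

The second theorem concerns $x\in\R$ and real wave numbers. For small $k_0$ it is stated in \cite[Theorem 1.7]{LZ}. When $k=0$, an eigenvalue means a number $c$ for which \eqref{ray} has a nonzero solution in $H^2_{loc}$.

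\begin{theorem}\label{thm2}
For all $k_0>0$ and $\nu>0$ there are a smooth solution $b$ of \eqref{heat} with $\frac12\le\pa_yb\le2$ and a time $T>0$ such that $\mathcal R_{b(0),k}$ has no eigenvalue for any $k\in\R$, while $\mathcal R_{b(T),k}$ has an unstable eigenvalue whenever $0<|k|<k_0$.
\end{theorem}

\begin{remark}[Long waves]
The flows used for this statement in the arXiv version of \cite{LZ} have $b''/b<0$ at $t=0$. By \eqref{test} and Proposition \ref{spec} below, such flows are already unstable for small $|k|$. (The weighted Poincar\'e inequality in the proof of Lemma 2.6 there fails on $\R$.) We therefore use a profile for which $b''/b$ changes sign.
\end{remark}

\subsection{Main ideas}
As in \cite{LZ}, we follow the critical wave number $k_*(t)$, where $-k_*^2$ is the bottom of the spectrum of $-\pa_y^2+q$ and $q=b''/b$. The new ingredient is a formula for its derivative. If $\nu=1$, $b$ is odd and monotone, and $q$ vanishes at the origin, then
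\begin{equation}\label{idea}
 \frac{d}{dt}k_*^2=-2\int q\Big[\Big(\phi_*'-\frac{b'}b\phi_*\Big)^2+k_*^2\phi_*^2\Big]dy,
\end{equation}
where $\phi_*$ is the normalized ground state. For $q\le0$ the sign is evident, whatever the shape of $\phi_*$. With
\begin{equation}\label{psi}
 \psi(y)=1+\varepsilon(1+y^2)e^{-y^2},
\end{equation}
our initial profiles are, up to a dilation,
\begin{equation}\label{data}
 b_{\rm I}(y)=\int_0^y\psi(z)\,dz,\qquad b_{\rm II}(y)=\psi(y)\int_0^y\frac{dz}{\psi(z)^2},
\end{equation}
for Theorems \ref{thm} and \ref{thm2} respectively. In the first case the dilation is chosen so that $k_*$ crosses the value $1$, and no small parameter is involved. Section 2 contains the proof of \eqref{idea}.

In Section 3 we read off the point spectrum from $k_*$. Criteria of this kind go back to Howard \cite{How} and Lin \cite{Lin}, and we give direct proofs. For uniqueness we polarize the Rayleigh--Fj\o rtoft identities. This is an elementary form of the Krein signature argument; compare \cite{HMH,LYZ}. For existence we use the fact, also exploited in \cite{LZ}, that the Wronskian of an odd flow is real on the imaginary axis, and apply the standard device of looking for a change of sign. A second change of sign, now in $t$, gives $c_i(T)=\gamma$. So only the continuity of the Wronskian is needed.

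Sections \ref{s:II} and \ref{s:thm2} serve only for Theorem \ref{thm2}.

\medskip
\noindent{\bf Notations}: A prime denotes $\pa_y$. Integrals without limits are over $y\in\R$, and $\|\cdot\|$ and $\langle f,g\rangle=\int f\bar g$ refer to $L^2(\R)$. From now on $\nu=1$; the general case follows by passing to $b(\nu t,y)$.

\section{Growth of the critical wave number}
Call a profile $b(y)$ \emph{admissible} if it is smooth and odd, $\inf b'>0$, and $b''$ is a Schwartz function. Then $q=b''/b$ is an even Schwartz function. Call an admissible profile \emph{concave} if $b''<0$ on $(0,\infty)$, that is, if $q(y)<0$ for $y\ne0$. Set
\begin{equation*}
 L=-\pa_y^2+q,\qquad Q(\phi)=\int|\phi'|^2+q|\phi|^2,\qquad
 -k_*^2=\inf_{\phi\in H^1,\ \|\phi\|=1}Q(\phi),
\end{equation*}
with $k_*\ge0$. We recall two standard facts \cite[Sections XIII.4 and XIII.12]{RS}. The essential spectrum of $L$ is $[0,\infty)$. If $k_*>0$, then $-k_*^2$ is an isolated simple eigenvalue with a positive normalized eigenfunction $\phi_*\in H^2$, which is even because $q$ is.

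If $g$ is bounded and $g'\in L^2$, then $Q(e^{-\delta|y|}g)\to Q(g)$ as $\delta\downarrow0$. For such $g$, therefore,
\begin{equation}\label{test}
 Q(g)<0\quad\Longrightarrow\quad k_*>0 .
\end{equation}

For admissible $b_0$ we solve \eqref{heat} by $b(t)=G_t*b_0$, where $G_t$ is the heat kernel. Then $b(t)$ is admissible and $\inf b_0'\le b'(t,y)\le\sup b_0'$. The function $b/y=\int_0^1b'(t,sy)\,ds$ is at least $\inf b_0'$ and has bounded derivatives. Hence $q=(b''/y)/(b/y)$ is smooth on $[0,\infty)\times\R$ and decays rapidly in $y$ with all its derivatives, locally uniformly in $t$. We write $Q_t$, $k_*(t)$ and $\phi_*(t)$ for the objects attached to $b(t)$.

For $\ell>0$, the dilation
\begin{equation}\label{scale}
 b(t,y)\longmapsto \ell\, b(t/\ell^2,y/\ell)
\end{equation}
preserves \eqref{heat}, admissibility, concavity and the range of $b'$. It replaces $q$ by $\ell^{-2}q(t/\ell^2,y/\ell)$, and so replaces $k_*(t)$ by $\ell^{-1}k_*(t/\ell^2)$. In \eqref{ray} it changes $(k,c)$ to $(k/\ell,\ell c)$.

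The following two propositions contain all that we need about the time evolution.

\begin{proposition}\label{grow}
Let $b_0$ be concave with $b_0'''(0)=0$. Then $b(t)$ is concave for all $t\ge0$, and there is $\tau>0$ such that $k_*(t)$ is positive and strictly increasing on $[0,2\tau]$.
\end{proposition}

\begin{proposition}\label{birth}
For small $\varepsilon>0$, the profile $b_0=b_{\rm II}$ is admissible and $\frac12\le b_0'\le2$. Moreover $k_*(0)=0$, and $k_*(t)>0$ for all small $t>0$.
\end{proposition}

\subsection{An identity for neutral modes}
For real $c$ and any $\phi$, expanding both terms on the right gives
\begin{equation}\label{square}
 |\phi'|^2+\frac{b''}{b-c}|\phi|^2=\Big|\phi'-\frac{b'}{b-c}\phi\Big|^2+\Big(\frac{b'}{b-c}|\phi|^2\Big)'
 \qquad\text{where }b\ne c.
\end{equation}
This completion of the square is classical; see \cite{BM} or \cite[Lemma 2.2]{LZ}.

\begin{lemma}\label{key}
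Let $b_0$ be admissible with $b_0'''(0)=0$, and let $k\ge0$. Suppose that $\phi$ is real, that $\phi$ and $\phi'$ are bounded, and that $\phi''=(q(0,y)+k^2)\phi$. Then, at $t=0$,
\begin{equation*}
 \int(\pa_tq)\,\phi^2=2\int q\Big[\Big(\phi'-\frac{b'}b\phi\Big)^2+k^2\phi^2\Big].
\end{equation*}
\end{lemma}

\begin{proof}
We have $\pa_tb=b''=qb$. Differentiating $b''=qb$ in $t$ gives $(qb)''=b\,\pa_tq+q^2b$, that is,
\begin{equation*}
 \pa_tq=q''+2\frac{b'}bq'.
\end{equation*}
For $y\ne0$ put $F=\frac{b'}b\phi^2-\phi\phi'$. By \eqref{square} with $c=0$ and the equation for $\phi$,
\begin{equation*}
 -F'=\Big(\phi'-\frac{b'}b\phi\Big)^2+k^2\phi^2 .
\end{equation*}
At $t=0$ the even function $q$ vanishes at the origin, so $q=O(y^2)$ and $q'=O(|y|)$, while $F=O(1/|y|)$. Thus $qF$ tends to zero at the origin, as it does at $\pm\infty$. Two integrations by parts now give
\begin{equation*}
 \int\Big(q''+2\frac{b'}bq'\Big)\phi^2=2\int q'F=-2\int qF'.\qedhere
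\end{equation*}
\end{proof}

\subsection{Proof of Proposition \ref{grow}}
For $t,y>0$, oddness gives
\begin{equation*}
 b''(t,y)=\int_0^\infty\big(G_t(y-z)-G_t(y+z)\big)b_0''(z)\,dz<0,
\end{equation*}
so $b(t)$ is concave. Since $Q_t(1)=\int q<0$, \eqref{test} shows that $k_*(t)>0$ for all $t\ge0$.

An isolated simple eigenvalue and its spectral projection vary continuously under norm-continuous bounded perturbations \cite[Section IV.3]{Kato}. Hence $k_*(t)$ and $\phi_*(t)\in L^2$ are continuous in $t$. The eigenvalue equations at times $s$ and $t$ give
\begin{equation*}
 \big(k_*^2(s)-k_*^2(t)\big)\langle\phi_*(s),\phi_*(t)\rangle=-\int\big(q(s)-q(t)\big)\phi_*(s)\phi_*(t).
\end{equation*}
Dividing by $s-t$ and letting $s\to t$, we obtain the Hellmann--Feynman formula
\begin{equation*}
 \frac d{dt}k_*^2=-\int(\pa_tq)\,\phi_*^2 .
\end{equation*}
The right side is continuous in $t$. At $t=0$ it is given by \eqref{idea}, thanks to Lemma \ref{key}, and it is positive because $q<0$ for $y\neq0$. So it is positive on some interval $[0,2\tau]$. \qed

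\subsection{Proof of Proposition \ref{birth}}\label{s:II}
From \eqref{data},
\begin{equation*}
 b_0'=\frac1\psi+\psi'\int_0^y\psi^{-2}\,dz=1+O(\varepsilon),\qquad b_0''=\psi''\int_0^y\psi^{-2}\,dz,
\end{equation*}
where the error is uniform in $y$. So for small $\varepsilon$ the profile is admissible and $\frac12\le b_0'\le2$. At $t=0$,
\begin{equation}\label{qII}
 q=\frac{\psi''}\psi=\frac{2\varepsilon y^2(2y^2-3)e^{-y^2}}{\psi}.
\end{equation}
Integration by parts gives $Q_0(\phi)=\|\phi'-\psi'\phi/\psi\|^2\ge0$ for $\phi\in H^1$, so $k_*(0)=0$. It also gives $Q_0(\psi)=0$.

Now apply Lemma \ref{key} with $k=0$ and $\phi=\psi$. Since $b_0'\psi-b_0\psi'=1$ and $\psi b_0^2/y^2=1+O(\varepsilon)$ uniformly,
\begin{equation*}
 \frac d{dt}Q_t(\psi)\Big|_{t=0}=2\int\frac q{b_0^2}
 =4\varepsilon\int(2y^2-3)e^{-y^2}+O(\varepsilon^2)=-8\sqrt\pi\,\varepsilon+O(\varepsilon^2)<0 .
\end{equation*}
Thus $Q_t(\psi)<0$ for small $t>0$, and \eqref{test} applies. \qed

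\section{Point spectrum of the Rayleigh operator}
Let $b$ be admissible. Since $\mathcal R_{b,-k}=\mathcal R_{b,k}$, we take $k>0$. The operator $\mathcal R_{b,k}$, with domain $\{\omega\in L^2:b\omega\in L^2\}$, is a compact perturbation of multiplication by $b$. By Weyl's theorem and the Fredholm alternative, its essential spectrum is $\R$ and each nonreal spectral point is an eigenvalue. Writing $\omega=\phi''-k^2\phi$, we see that $c$ is an eigenvalue exactly when \eqref{ray} has a nonzero solution $\phi\in H^2$. We call such a $\phi$ a mode.

\begin{proposition}\label{spec}
Let $b$ be admissible and $k>0$.
\begin{itemize}
\item[(i)] If $k=k_*$, then $0$ is an eigenvalue of $\mathcal R_{b,k}$. If $k<k_*$, then $i\sigma$ is an eigenvalue for some $\sigma>0$.
\item[(ii)] If $b$ is concave, then $\mathcal R_{b,k}$ has at most one unstable eigenvalue. It has none if $k\ge k_*$, and it has no eigenvalue at all if $k>k_*$.
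\end{itemize}
\end{proposition}

We prove this in the next three subsections and then deduce the theorems.

\subsection{Embedded eigenvalues}
\begin{lemma}\label{real}
Let $b$ be admissible, $y_c\in\R$ and $c=b(y_c)$. Then
\begin{equation}\label{hardy}
 \int|\phi'|^2+\frac{b''}{b-c}|\phi|^2\ge0\qquad\text{for all }\phi\in H^1\text{ with }\phi(y_c)=0 .
\end{equation}
If $c$ is an eigenvalue of $\mathcal R_{b,k}$, then $b''(y_c)=0$.
\end{lemma}

\begin{proof}
If $\phi(y_c)=0$, the Cauchy--Schwarz inequality gives $|\phi(y)|^2=o(|y-y_c|)$. So $b'|\phi|^2/(b-c)$ tends to zero at $y_c$ and at $\pm\infty$. Integrating \eqref{square} yields \eqref{hardy}.

Let $\phi$ be a mode for $c$. Then $b''\phi/(b-c)=\phi''-k^2\phi$ lies in $L^2$, which forces $b''(y_c)\phi(y_c)=0$. Pairing this equation with $\phi$ shows that the integral in \eqref{hardy} equals $-k^2\|\phi\|^2<0$. Hence $\phi(y_c)\ne0$, and $b''(y_c)=0$.
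\end{proof}

For $c=0$, equation \eqref{ray} reads $L\phi=-k^2\phi$. Thus $0$ is an eigenvalue if $k=k_*$, and is not one if $k>k_*$. When $b$ is concave, Lemma \ref{real} excludes all other real eigenvalues.

\subsection{Uniqueness of the unstable eigenvalue}
Let $\phi_1,\phi_2$ be modes for unstable eigenvalues $c_1,c_2$, not necessarily distinct, and put $u_j=\phi_j/(b-c_j)$. Equation \eqref{ray} becomes $(L+k^2)\phi_j=-c_jqu_j$. Since $L$ is symmetric, for $j,l\in\{1,2\}$ we have
\begin{equation*}
 \langle(L+k^2)\phi_j,\phi_l\rangle=-c_j\int q\,(b-\bar c_l)\,u_j\bar u_l=-\bar c_l\int q\,(b-c_j)\,u_j\bar u_l .
\end{equation*}
Because $c_j\ne\bar c_l$, it follows that
\begin{equation}\label{pair}
 \int qb\,u_j\bar u_l=0,\qquad \langle(L+k^2)\phi_j,\phi_l\rangle=c_j\bar c_l\int q\,u_j\bar u_l .
\end{equation}
Consequently every combination $\phi=a_1\phi_1+a_2\phi_2$ satisfies
\begin{equation}\label{neg}
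 Q(\phi)+k^2\|\phi\|^2=\int q\,|a_1c_1u_1+a_2c_2u_2|^2 .
\end{equation}

Now let $b$ be concave. For $\phi=\phi_1$ the right side of \eqref{neg} is negative, so $k<k_*$. If $c_1\ne c_2$, then $\phi_1$ and $\phi_2$ are linearly independent, and we can choose $\phi\ne0$ with $\phi(0)=0$. The left side of \eqref{neg} is then positive, by \eqref{hardy} with $c=0$, while the right side is not. Hence $c_1=c_2$. Together with the previous subsection and the symmetry $c\mapsto\bar c$, this proves (ii).

\subsection{Existence of the unstable eigenvalue}\label{s:exist}
For $\sigma\ge0$, let $f_\sigma\sim e^{-ky}$ be the solution on $[0,\infty)$ of
\begin{equation*}
 f''=(k^2+p_\sigma)f,\qquad p_\sigma=\frac{b''}{b-i\sigma},
\end{equation*}
given by Lemma \ref{jost}, and define
\begin{equation*}
 W(\sigma)=\operatorname{Re}\big(f_\sigma'(0)\overline{f_\sigma(0)}\big).
\end{equation*}
Since $p_\sigma(-y)=\overline{p_\sigma(y)}$, the function $\overline{f_\sigma(-y)}$ solves the same equation on $(-\infty,0]$. Its Wronskian with $f_\sigma$ at $y=0$ is $2W(\sigma)$. If $W(\sigma)=0$, a multiple of it therefore joins $f_\sigma$ to form a mode, and $i\sigma$ is an eigenvalue.

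We have $|p_\sigma|\le|q|$. By dominated convergence, $p_\sigma\in L^1$ is continuous in $\sigma\in[0,\infty)$ and tends to zero as $\sigma\to\infty$. By Lemma \ref{jost},
\begin{equation}\label{Winf}
 W\in C([0,\infty)),\qquad \lim_{\sigma\to\infty}W(\sigma)=-k<0 .
\end{equation}
To finish the proof of (i), it suffices to show that
\begin{equation}\label{W0}
 W(0)>0\qquad\text{if }k<k_* .
\end{equation}
Suppose that the real function $f_0$ vanishes at some $y_0\ge0$. Then $\phi=f_0\mathbf 1_{(y_0,\infty)}\in H^1$ satisfies $\phi(0)=0$ and $Q(\phi)=-k^2\|\phi\|^2<0$, contrary to \eqref{hardy}. So $f_0>0$ on $[0,\infty)$. Integrating $(\phi_*'f_0-\phi_*f_0')'=(k_*^2-k^2)\phi_*f_0$ and using $\phi_*'(0)=0$, we get
\begin{equation*}
 \phi_*(0)f_0'(0)=(k_*^2-k^2)\int_0^\infty\phi_*f_0\,dy>0 .
\end{equation*}
This proves \eqref{W0} and Proposition \ref{spec}. \qed

\subsection{Proof of Theorem \ref{thm}}
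The odd profile $b_{\rm I}$ satisfies $1\le b_{\rm I}'\le1+\varepsilon$ and $b_{\rm I}''=-2\varepsilon y^3e^{-y^2}$, so Proposition \ref{grow} applies to it. Dilate the solution by \eqref{scale} with $\ell=k_*(\tau)$, and rename $\ell^2\tau$ as $\tau$. We obtain a concave solution $b(t)$ with $1\le b'\le1+\varepsilon$ and
\begin{equation*}
 k_*<1\ \text{ on }[0,\tau),\qquad k_*(\tau)=1,\qquad k_*>1\ \text{ on }(\tau,2\tau].
\end{equation*}
Take $\tilde T=\tau$. For any $T\in(\tau,2\tau]$, Proposition \ref{spec} gives every assertion of the theorem except $c_i(T)=\gamma$.

To choose $T$, let $W(t,\sigma)$ be the function of Section \ref{s:exist} for the profile $b(t)$ and $k=1$. By \eqref{Winf} and \eqref{W0}, there is $\gamma_*>0$ such that $W(2\tau,\gamma)>0$ for $0<\gamma<\gamma_*$. At time $\tau$ there is no unstable eigenvalue, so $W(\tau,\cdot)$ has no positive zero, and \eqref{Winf} gives $W(\tau,\gamma)<0$. Finally, $b''/(b-i\gamma)\in L^1$ is continuous in $t$, and hence so is $W(t,\gamma)$. Therefore $W(T,\gamma)=0$ for some $T\in(\tau,2\tau)$. Then $i\gamma$ is an eigenvalue of $\mathcal R_{b(T),\pm1}$, and uniqueness gives $c_i(T)=\gamma$. Passing to $b(\nu t,y)$ divides both times by $\nu$. \qed

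\subsection{Proof of Theorem \ref{thm2}}\label{s:thm2}
Take the solution of Proposition \ref{birth} and a time $T$ with $k_*(T)>0$. By Proposition \ref{spec}(i), $b(T)$ is unstable for $0<|k|<k_*(T)$. The dilation \eqref{scale} with $\ell=k_*(T)/k_0$ turns this range into $0<|k|<k_0$. It remains to show that $b=b_{\rm II}$ has no eigenvalue for any $k$, a property that is invariant under dilation.

Let $\beta=b(\sqrt{3/2})$. By \eqref{qII}, $b''$ vanishes only where $b\in\{0,\pm\beta\}$, and
\begin{equation}\label{sign}
 q\,(\beta^2-b^2)\le0\quad\text{on }\R .
\end{equation}
Polynomial weights of this kind go back to Barston \cite{Bar}. Suppose that $k\ne0$ and that $\phi$ is a mode for $c$. Since $Q\ge0$, the numbers
\begin{equation*}
 E=\|\phi'\|^2+k^2\|\phi\|^2=-\int\frac{qb}{b-c}|\phi|^2,\qquad
 H=Q(\phi)+k^2\|\phi\|^2=E+\int q|\phi|^2
\end{equation*}
are both positive. If $c\notin\R$, we may assume $\operatorname{Im}c>0$. With $u=\phi/(b-c)$, \eqref{pair} gives $E=-\int qb^2|u|^2$ and $H=|c|^2\int q|u|^2$. Hence
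\begin{equation*}
 \int q\,(\beta^2-b^2)|u|^2=\frac{\beta^2}{|c|^2}H+E>0,
\end{equation*}
contrary to \eqref{sign}. If $c\in\R$, then $c\in\{0,\pm\beta\}$ by Lemma \ref{real}. The case $c=0$ would give $H=0$. For $c=\pm\beta$,
\begin{equation*}
 \int q\,\frac{\beta^2-b^2}{(b-c)^2}|\phi|^2=\int q\Big(1-\frac{2b}{b-c}\Big)|\phi|^2=H+E>0,
\end{equation*}
again contrary to \eqref{sign}.

If $k=0$ and $\phi$ solves \eqref{ray}, then $w=(b-c)\phi'-b'\phi$ is constant. Were $w\ne0$, the product $y\phi'(y)$ would have a nonzero limit at $+\infty$, which is incompatible with $\phi\to0$. So $w=0$, and $\phi$ is a multiple of $b-c$ on each component of $\{b\ne c\}$. These components are unbounded, so the decay of $\phi$ forces $\phi=0$. \qed

\appendix
\section{The decaying solution}
For completeness we include the usual construction of the Jost solution.

\begin{lemma}\label{jost}
Let $k>0$. To each complex $p\in L^1\cap L^\infty(0,\infty)$ one can assign a solution $f\in H^2(0,\infty)$ of $f''=(k^2+p)f$, with $e^{ky}f(y)\to1$ as $y\to\infty$, such that $f(0)$ and $f'(0)$ are continuous in $p$ for the $L^1$ norm. This solution is real if $p$ is real, and equals $e^{-ky}$ if $p=0$.
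\end{lemma}

\begin{proof}
On bounded continuous functions on $[0,\infty)$, define
\begin{equation*}
 K_pm(y)=\int_y^\infty\frac{1-e^{-2k(z-y)}}{2k}\,p(z)m(z)\,dz .
\end{equation*}
The integration variables in $K_p^n$ are ordered, so its operator norm is at most $(\|p\|_{L^1}/2k)^n/n!$. Thus $I-K_p$ is invertible. Since $K_p$ is linear in $p$, the same bound with $n=1$ shows that $m=(I-K_p)^{-1}1$ depends continuously on $p\in L^1$ in the supremum norm. So does
\begin{equation*}
 m'(y)=-\int_y^\infty e^{-2k(z-y)}p(z)m(z)\,dz .
\end{equation*}
Moreover $m\to1$ at infinity and $m''=2km'+pm$. The function $f=e^{-ky}m$ has all the stated properties.
\end{proof}

\end{document}
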